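# The sharp Sobolev condition for $L^r$-uniqueness and for uniqueness in law of symmetric diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a bounded, symmetric, uniformly elliptic and divergence free matrix on $\mathbb R^d$, $d\ge3$, and let $1\le r<\infty$. We show that the condition $\nabla A\in L^p$ guarantees $L^r$-uniqueness of $\frac12\operatorname{div}(A\nabla)$ on $C_0^\infty(\mathbb R^d)$ if and only if $p\ge\min(2r,d)$. Thus the threshold is $2$ for $L^1$-uniqueness and $\min(4,d)$ for essential self-adjointness. For every $p<2$ we obtain a stochastic differential equation without drift, with Lebesgue measure as invariant measure, for which uniqueness in law fails from every starting point. It also fails among solutions with bounded densities. The counterexamples are self-similar arrays of thin conducting fibres.

## 1 Introduction

The aim of this work is to find the exact Sobolev regularity under which a symmetric diffusion operator is determined by its action on test functions. Let $A$ be a bounded, symmetric, uniformly elliptic matrix on $\mathbb R^d$, $d\ge3$, with $\operatorname{div}A=0$. We consider
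$$L\phi=\tfrac12\operatorname{trace}(A\nabla^2\phi)=\tfrac12\operatorname{div}(A\nabla\phi),\qquad \phi\in C_0^\infty(\mathbb R^d),\tag{1}$$
and the stochastic differential equation (SDE)
$$X_t=X_0+\int_0^t\sigma(X_s)\,dW_s,\qquad \sigma=A^{1/2}.\tag{2}$$
This is the simplest situation covered by assumption **(A)** of Lee and Trutnau [LT24]. There is no weight, drift, degeneracy or explosion, and Lebesgue measure is invariant. In [LT24, Corollary 4.5], as in Stannat's work [St99], $L^1$-uniqueness is obtained when $A$ is in addition locally Hölder continuous, and uniqueness in law is then derived from it. The rest of that theory works for measurable $A$, so it is natural to ask whether any regularity is needed at all.

**The sharp condition:** Our main result, Theorem 4.2, states that
$$(L,C_0^\infty(\mathbb R^d))\text{ is }L^r\text{-unique for every such }A\text{ with }\nabla A\in L^p\quad\Longleftrightarrow\quad p\ge\min(2r,d).$$
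The main new part is the necessity. Below the threshold we construct a matrix that equals the identity outside a ball and is smooth outside a compact set of dimension at most $d-p$. In particular, the Hölder assumption of [St99, LT24] cannot be dropped. It cannot even be replaced by $A\in H^{1,p}_{loc}$ for any $p<2$.

**Uniqueness in law:** For $p\ge2$, a solution of (2) with bounded densities is determined in law by its initial distribution. For every $p<2$ this is false, and uniqueness in law also fails from every starting point (Theorem 5.1).

**Method:** We put many thin, highly conducting fibres of codimension two into the unit ball, keeping $\operatorname{div}A=0$. They hardly change the values of a solution $u$ of $\operatorname{div}(A\nabla u)=0$. However, near each fibre they add to $u$ a logarithm, with coefficient proportional to $\partial_3^2u$. The Hessian of the planar logarithm is not integrable, so the $L^1$-norm of $\nabla^2u$ is multiplied by a large factor. This gain occurs in small balls on which $A$ is still the identity. We can therefore repeat the construction there without worsening the ellipticity. A smooth function cannot follow the resulting growth, and we show that it must pay for this in the norm of $L\phi$.

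**Related work:** The sufficiency is essentially known in the principal cases, and we give a short proof for all $r$.

- For $r=1$ it belongs to the DiPerna–Lions theory of Fokker–Planck equations [LL08, Tr16].
- For $r=2$, conditions of the type $A\in H^{1,4}_{loc}$ go back to [Fr77, Da85].
- For $p\ge d$ it follows from the theory of VMO coefficients [Kr07]. See [Le26] for VMO coefficients in stationary Fokker–Planck equations.

The exponent $2r$ also appears for the logarithmic derivative of a weight in [Eb99], where non-uniqueness is caused by a singular drift. Serrin's pathological solutions [Se64] obstruct $L^r$-uniqueness for large $r$, but they are unbounded and his matrix has a singular divergence.

Nadirashvili [Na97] and Safonov [Sa99] showed that uniqueness in law can fail for measurable uniformly elliptic matrices. Their theorems do not provide a symmetric operator or solutions with bounded densities. A related failure of $L^1$-estimates for non-divergence equations was found in [LST26]. The use of fibres is inspired by high-contrast homogenization, see e.g. [BB98].

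Theorem 5.1 also shows that, for $d\ge3$, ellipticity and a hypothesis on $\operatorname{div}A$ alone cannot give uniqueness of bounded solutions of the Fokker–Planck equation. As we understand it, the elliptic uniqueness theorem of [Fi08] is stated under hypotheses of this kind. It then needs a further assumption, such as finite energy of the solutions.

**Organization of the paper:** Section 2 fixes the framework. In Section 3 we construct the matrix. Section 4 contains the main theorem and Section 5 its consequences for (2). A gradient bound used for the sufficiency is proved in Section 6.

## 2 Notations, conventions, framework

Throughout, $d\ge3$, $B_R$ is the open ball of radius $R$ centred at the origin, and $H^{k,p}$ denotes the usual Sobolev spaces. Integrals are with respect to Lebesgue measure unless stated otherwise.

**Definition 2.1.** $\mathcal A$ is the set of symmetric Borel matrices $A=(a_{ij})$ on $\mathbb R^d$ such that $\nu I\le A\le\nu^{-1}I$ for some $\nu>0$, and $\sum_i\partial_ia_{ij}=0$ in distributions for every $j$. For $1\le p<\infty$, $\mathcal A_p$ is the set of $A\in\mathcal A$ whose first derivatives lie in $L^p(\mathbb R^d)$.

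Let $A\in\mathcal A$. The two expressions in (1) agree for all $\phi\in C^2$. In particular, **affine functions solve $\operatorname{div}(A\nabla u)=0$.**

The Dirichlet form $\frac12\int\langle A\nabla u,\nabla v\rangle$ on $H^{1,2}(\mathbb R^d)$ defines consistent contraction semigroups $(T_t)_{t>0}$ on the spaces $L^r(\mathbb R^d)$. We write $G_\alpha$ for the resolvent and $L_r$ for the generator in $L^r$, $r<\infty$, which extends (1). By Aronson's theorem [Ar67], $T_t$ has a continuous kernel with Gaussian upper and lower bounds, and $T_t1=1$. Let $(\mathbb P_x)_{x\in\mathbb R^d}$ be the corresponding diffusion.

**Definition 2.2.** (i) $(L,C_0^\infty(\mathbb R^d))$ is *$L^r$-unique* if it has only one extension that generates a $C_0$-semigroup on $L^r(\mathbb R^d)$.

(ii) A *solution of* (2) is a law on $C([0,\infty),\mathbb R^d)$ that solves the martingale problem for $(L,C_0^\infty(\mathbb R^d))$. It has *bounded densities* if there is $C$ such that the law of $X_t$ is at most $C\,dx$ for all $t\ge0$.

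By [Eb99, Chapter 1], $L^r$-uniqueness holds if and only if $C_0^\infty$ is a core for $L_r$. This is equivalent to the density of $(\alpha-L)C_0^\infty$ in $L^r$ for one, and hence every, $\alpha>0$. For $r=2$ it is essential self-adjointness. Each $\mathbb P_x$ solves (2), since $T_t\phi-\phi=\int_0^tT_sL\phi\,ds$ holds everywhere by continuity.

## 3 Construction of the matrix

In this section $\theta\in(0,\frac12)$ is fixed, $K$ is a large parameter, and
$$\varepsilon:=e^{-\theta K},\qquad \kappa:=K^{-1/(2d)}.$$
The constants $c,C>0$ depend only on $d$ and $\theta$. We write $o(1)$ for quantities that depend only on $d,\theta,K$ and tend to zero as $K\to\infty$. All statements are for $K$ large enough.

### 3.1 One layer of fibres

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{d-2}$. Put $\nabla'=(\partial_1,\partial_2,0,\dots,0)$, $\Delta'=\partial_1^2+\partial_2^2$ and $I'=e_1\otimes e_1+e_2\otimes e_2$. For a function $\phi$ let
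$$[\phi]:=\Delta'\phi\;e_3\otimes e_3-\nabla'\partial_3\phi\otimes e_3-e_3\otimes\nabla'\partial_3\phi+\partial_3^2\phi\;I'.$$
This matrix is symmetric and divergence free. Moreover,
$$\operatorname{div}([\phi]\nabla f)=\Delta'\phi\,\partial_3^2f-2\langle\nabla'\partial_3\phi,\nabla'\partial_3f\rangle+\partial_3^2\phi\,\Delta'f$$
is symmetric in $\phi$ and $f$. Hence, for $\phi\in C_0^\infty(B_1)$, $f\in C^3(\overline B_1)$ and $v\in H^{1,2}(B_1)$,
$$\int\langle[\phi]\nabla f,\nabla v\rangle=\int\langle[f]\nabla\phi,\nabla v\rangle.\tag{3}$$

Fix a smooth nondecreasing function $m$ with $m=0$ on $[0,\frac12]$ and $m=1$ on $[1,\infty)$. For $s\ge0$ and $0<R\le\frac12$ put
$$g(s,R):=-\int_s^\infty\big(m(t/R)-m(2t)\big)\frac{dt}t,\qquad k_R(s):=\frac{m'(s/R)}{sR}\ge0.$$
Then $g$ vanishes if $s\ge\frac12$ or $R=\frac12$, and it is constant in $s$ for $s\le R/2$.

Fix $\chi\in C_0^\infty(\{|x''|<\frac12\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x''|\le\frac14$. Let $\tau:=(2\max k_{1/2})^{-1}$ and define
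$$R(x''):=\tfrac12e^{-K\chi(x'')},\qquad \Psi(x):=\tau\varepsilon^2\sum_{n\in\mathbb Z^2,\ |\varepsilon n|\le1/4}g\big(|x'/\varepsilon-n|,R(x'')\big).$$
Then $\Psi\in C_0^\infty(B_1)$, and at each point at most one summand is nonzero. Put
$$A_1:=I+[\Psi],\qquad A_0:=I+\Delta'\Psi\;e_3\otimes e_3.$$

**Lemma 3.1.**

(i) $|\Psi|+|\nabla\Psi-\nabla'\Psi|\le C\varepsilon^2K$ and $\|\nabla\Psi\|_{L^2}\le C\varepsilon K^{1/2}$.

(ii) $A_0\ge\frac12I$, $\int_{B_2}\operatorname{trace}A_0=d|B_2|$, and for all $\xi,\xi^*\in\mathbb R^d$
$$|\langle(A_1-A_0)\xi,\xi^*\rangle|\le C\varepsilon K\langle A_0\xi,\xi\rangle^{1/2}\langle A_0\xi^*,\xi^*\rangle^{1/2}.$$
In particular $A_1\ge\frac12A_0\ge\frac14I$.

(iii) Let $n\in\mathbb Z^2$ with $|\varepsilon n|\le\frac14$. On the set $\{|x''|<\frac14,\ \varepsilon e^{-K}<|x'-\varepsilon n|<\varepsilon/4\}$ we have $\Psi=\tau\varepsilon^2\log|x'-\varepsilon n|+\text{const}$ and $A_1=I$.

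**Proof.** Differentiation gives
$$s\partial_sg=m(s/R)-m(2s),\qquad s^{-1}\partial_s(s\partial_sg)=k_R-k_{1/2},$$
$$R\partial_Rg=1-m(s/R),\qquad R\partial_R\partial_sg=-sk_R,\qquad (R\partial_R)^2g=s^2k_R\le C.$$
The first identity gives (iii). It also gives $|\partial_sg|\le s^{-1}1_{[R/2,1/2]}(s)$, and hence $|g|\le CK$ and $\int|\partial_sg|^2s\,ds\le CK$. The first and second derivatives of $\log R(x'')$ are bounded by $CK$, and there are at most $C\varepsilon^{-2}$ summands. This proves (i), and also $|\partial_3^2\Psi|\le C\varepsilon^2K^2$.

Next, on the support of a summand, $1+\Delta'\Psi=1+\tau k_R-\tau k_{1/2}\ge\frac12+\tau k_R$. Therefore
$$|\nabla'\partial_3\Psi|\le C\varepsilon K\,sk_R\le C\varepsilon Kk_R^{1/2}\le C\varepsilon K(1+\Delta'\Psi)^{1/2}.$$
Together with $\int\Delta'\Psi=0$ and $\varepsilon K=o(1)$, this gives (ii). $\Box$

For $f\in C^3(\overline B_1)$ let $\zeta_f\in H_0^{1,2}(B_2)$ be the solution of
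$$\int\langle A_1\nabla\zeta_f,\nabla v\rangle=-\int\langle[\Psi]\nabla f,\nabla v\rangle\qquad\text{for all }v\in H^{1,2}_0(B_2).$$
If $f\in H^{1,2}(B_2)$ is harmonic, then $f+\zeta_f$ solves $\operatorname{div}(A_1\nabla u)=0$ in $B_2$ with the boundary values of $f$. The next lemma identifies $\zeta_f$ up to a small error.

**Lemma 3.2.** The function $E_f:=\zeta_f+\Psi\,\partial_3^2f$ satisfies
$$\|\nabla E_f\|_{L^2(B_2)}\le C\varepsilon^2K^{3/2}\|f\|_{C^3(\overline B_1)}.$$

**Proof.** Assume $\|f\|_{C^3(\overline B_1)}\le1$, and put $q=\partial_3^2f$ and $b=\nabla'\partial_3f$. Let $v\in H_0^{1,2}(B_2)$ with $\int\langle A_0\nabla v,\nabla v\rangle\le1$. By (3),
$$\int\langle A_1\nabla E_f,\nabla v\rangle=\int\langle A_1\nabla(q\Psi),\nabla v\rangle-\int\langle[f]\nabla\Psi,\nabla v\rangle.\tag{4}$$
We show that each integral on the right is within $C\varepsilon^2K^{3/2}$ of $\int q\langle\nabla'\Psi,\nabla v\rangle$.

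By Lemma 3.1(i), $\nabla(q\Psi)=q\nabla'\Psi+Y$ with $|Y|\le C\varepsilon^2K$. We have $A_0\nabla'\Psi=\nabla'\Psi$, and $\int\langle A_0Y,Y\rangle\le C\varepsilon^4K^2$ by Lemma 3.1(ii). Replacing $A_1$ by $A_0$ therefore costs at most $C\varepsilon K\cdot\varepsilon K^{1/2}$, and dropping $Y$ costs at most $C\varepsilon^2K$. This settles the first integral.

For the second one,
$$\langle[f]\nabla\Psi,\nabla v\rangle=q\langle\nabla'\Psi,\nabla v\rangle+\partial_3\Psi\big(\Delta'f\,\partial_3v-\langle b,\nabla v\rangle\big)-\langle b,\nabla\Psi\rangle\partial_3v.$$
Integration by parts gives
$$\int\langle b,\nabla\Psi\rangle\partial_3v=\int\langle\partial_3(\Psi b),\nabla v\rangle-\int\Psi\operatorname{div}b\;\partial_3v.$$
So all terms except the first contain $\Psi$ or $\partial_3\Psi$ as a factor, and they contribute at most $C\varepsilon^2K$.

Now take for $v$ a multiple of $E_f$ in (4) and use $A_1\ge\frac12A_0\ge\frac14I$. $\Box$

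### 3.2 The cells

Let $O$ be the orthogonal matrix that exchanges the first and third coordinates. Let $J_*$ be the finite set of triples $i=(\rho,n,l)$ such that

- $\rho\in[e^{-(1+\theta)K},e^{-K}]$ is an integer power of $8$,
- $n\in\mathbb Z^2$ and $|\varepsilon n|\le\kappa$,
- $l\in\mathbb Z^{d-2}$ and $|6\rho l|\le\kappa$.

For such $i$ put $\rho_i:=\rho$ and
$$S_i(y):=\big(\varepsilon n+(4\rho,0),\,6\rho l\big)+\rho\,Oy.$$
We call $S_i(B_3)$ a *cell*. On it we have $\rho<|x'-\varepsilon n|<7\rho$. Hence the cells are pairwise disjoint subsets of $B_{3\kappa}\subset B_1$, and Lemma 3.1(iii) applies to each of them. Thus $A_1=I$ on every cell, and on $B_3$
$$\Psi\circ S_i=-\tau\varepsilon^2H+\text{const},\qquad H(y):=-\tfrac12\log\big((4+y_3)^2+y_2^2\big).\tag{5}$$
The function $H$ is harmonic in $B_4$, and $\partial_3^2H(0)=\frac1{16}$.

For $J\subset J_*$ define
$$\omega(J):=\varepsilon^2\sum_{i\in J}\rho_i^{d-2}.$$
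There are at least $cK$ values of $\rho$, and each occurs at least $c(\kappa/\varepsilon)^2(\kappa/\rho)^{d-2}$ times. Therefore
$$\omega(J_*)\ge cK\kappa^d=cK^{1/2}.\tag{6}$$
This is the logarithmic gain mentioned in the introduction.

**Lemma 3.3.** There is $J_0\subset J_*$ with $\omega(J_0)\ge cK^{1/2}$ and the following property. Let $i\in J_0$, and let $f\in C^\infty(\overline B_2)$ be harmonic with $|f|\le1$. Then there is an affine function $\ell$ such that
$$\big\|\nabla\big((f+\zeta_f)\circ S_i-\tau\varepsilon^2\partial_3^2f(0)H-\ell\big)\big\|_{L^2(B_3)}\le o(1)\,\varepsilon^2.$$

**Proof.** Let $\varsigma$ be the normalized surface measure on $\partial B_2$. Let $\pi_y$ be the Poisson kernel, so that $f=\int f(y)\pi_y\,\varsigma(dy)$. The map $y\mapsto\pi_y$ is continuous into $C^3(\overline B_1)$, with norms bounded by $C$. Put
$$\beta_i:=\int\|\nabla(E_{\pi_y}\circ S_i)\|_{L^2(B_3)}^2\,\varsigma(dy),\qquad J_0:=\{i\in J_*:\beta_i\le\varepsilon^5\}.$$
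The cells are disjoint, so scaling and Lemma 3.2 give $\sum_i\rho_i^{d-2}\beta_i\le C\varepsilon^4K^3$. Hence $\omega(J_*\setminus J_0)\le C\varepsilon K^3=o(1)$, and the bound on $\omega(J_0)$ follows from (6).

Let $i\in J_0$ and write $f+\zeta_f=f-\Psi\partial_3^2f+E_f$. We treat the three terms in turn, using $\|f\|_{C^3(\overline B_1)}\le C$.

- On $B_3$, $\nabla(f\circ S_i)$ differs from a constant by at most $C\rho_i^2=o(1)\varepsilon^2$.
- On the cell, $|\partial_3^2f-\partial_3^2f(0)|\le C\kappa$. By (5) and Lemma 3.1(i), the gradient of $-(\Psi\partial_3^2f)\circ S_i$ differs from $\tau\varepsilon^2\partial_3^2f(0)\nabla H$ by at most $C\varepsilon^2(\kappa+K\rho_i)$.
- The map $f\mapsto E_f$ is linear and continuous, so Jensen's inequality gives $\|\nabla(E_f\circ S_i)\|_{L^2(B_3)}\le\beta_i^{1/2}\le\varepsilon^{5/2}$.

Adding these bounds proves the lemma. $\Box$

### 3.3 The self-similar matrix

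Fix a nonempty set $J\subset J_0$. The constants and the quantities $o(1)$ below do not depend on $J$.

For a word $w=(i_1,\dots,i_j)$ with letters in $J$, put $|w|=j$, $S_w=S_{i_1}\circ\dots\circ S_{i_j}$ and $\rho_w=\rho_{i_1}\cdots\rho_{i_j}$. The empty word is allowed. Define
$$A:=I+\sum_wM_w,\qquad M_w:=O^{|w|}\big([\Psi]\circ S_w^{-1}\big)O^{|w|},\qquad V:=\sum_{i\in J}\rho_i^d.\tag{7}$$
Since the cells are disjoint subsets of $B_1$, we have $V\le3^{-d}$.

**Lemma 3.4.**

(i) $A\in\mathcal A$, $A\ge\frac14I$, and $A=I$ outside $B_1$. Moreover $A=A_1$ outside the cells $S_i(B_3)$, $i\in J$, and
$$A\circ S_i=OAO\quad\text{on }B_3,\qquad i\in J.\tag{8}$$

(ii) If $1\le p<d$ and $\sum_{i\in J}\rho_i^{d-p}<1$, then $A\in\mathcal A_p$, and $A$ is smooth outside a compact set of Hausdorff dimension at most $d-p$.

(iii) For $f\in C^3(\overline B_1)$ and $v\in H^{1,2}(B_1)$,
$$\Big|\int\langle(A-I)\nabla f,\nabla v\rangle\Big|\le C\varepsilon K^{1/2}\|\nabla^2f\|_{L^\infty(B_1)}\|\nabla v\|_{L^2(B_1)}.$$

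**Proof.** (i) The matrix $M_w$ vanishes outside $S_w(B_1)$ and on each $S_{wi}(B_3)$. Hence at most one term of the sum in (7) is nonzero at any point. So every value of $A$ is orthogonally conjugate to a value of $A_1$, which gives boundedness and ellipticity. Each $M_w$ is divergence free and the sum converges in $L^1$, so $\operatorname{div}A=0$. The remaining claims follow from (7).

(ii) We have $\sum_w\|\nabla M_w\|_{L^p}^p=\|\nabla[\Psi]\|_{L^p}^p\sum_w\rho_w^{d-p}<\infty$, so the sum converges in $H^{1,p}$. It is locally finite outside $\Sigma=\bigcap_j\bigcup_{|w|=j}S_w(\overline B_1)$. Since $\sum_{|w|=j}\rho_w^{d-p}\to0$, the set $\Sigma$ has dimension at most $d-p$.

(iii) Change variables by $S_w$, and use (3) and Lemma 3.1(i). This gives
$$\Big|\int\langle M_w\nabla f,\nabla v\rangle\Big|\le C\varepsilon K^{1/2}\rho_w^{d/2+1}\|\nabla^2f\|_{L^\infty(B_1)}\|\nabla v\|_{L^2(S_w(B_1))}.$$
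Sum over $|w|=j$ by the Cauchy–Schwarz inequality, using $\sum_{|w|=j}\rho_w^{d+2}\le V^j$. Then sum over $j$. $\Box$

Fix a radial mollifier $\eta\in C_0^\infty(B_1)$. For $u\in L^1(B_3)$ let $\bar u$ be the harmonic function in $B_2$ with boundary values $\eta*u$. Define
$$\Lambda u:=\partial_3^2\bar u(0),\qquad N(u):=\inf_{\ell\text{ affine}}\ \max_{\partial B_2}|\bar u-\ell|,\qquad \mathcal Tu:=\sum_{i\in J}\rho_i^{d-2}\,u\circ S_i.$$
If $u$ is harmonic in $B_3$, then $\bar u=u$ in $B_2$. So $\Lambda$ and $N$ vanish on affine functions, and $\Lambda H=\frac1{16}$. Also,
$$|\Lambda u|\le CN(u),\qquad N(u)\le C\inf_{\ell\text{ affine}}\|u-\ell\|_{L^1(B_3)}\le C\|\nabla u\|_{L^2(B_3)}.\tag{9}$$

Let $\mathcal H$ be the space of weak solutions $u\in H^{1,2}(B_3)$ of $\operatorname{div}(A\nabla u)=0$. On $\mathcal H$, modulo affine functions, $\mathcal T$ is close to an operator of rank one.

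**Proposition 3.5.** Let $\gamma:=\tau\omega(J)$. For all $u\in\mathcal H$,
$$N\big(\mathcal Tu-\gamma(\Lambda u)H\big)\le o(1)\,\gamma\,N(u).$$

**Proof.** Affine functions belong to $\mathcal H$, and $\mathcal T$ maps them to affine functions. So it suffices to bound the left side by $o(1)\gamma$ when $f:=\bar u$ satisfies $|f|\le1$.

Since $u$ is harmonic in $B_3\setminus\overline B_1$, the mean value property gives $u=f$ on $\partial B_2$. Put $u_1:=f+\zeta_f$ and $z:=u-u_1\in H_0^{1,2}(B_2)$. Lemma 3.3 and (9) give
$$N\big(\mathcal Tu_1-\gamma(\Lambda u)H\big)\le o(1)\gamma.$$
It remains to estimate $N(\mathcal Tz)$. Let
$$\Omega:=\sum_{i\in J}\rho_i^{d-2},\qquad D:=\sum_{i\in J}\rho_i^{d-2}\|\nabla(z\circ S_i)\|_{L^2(B_3)}.$$
By the Cauchy–Schwarz inequality and scaling, $D\le\Omega^{1/2}\|\nabla z\|_{L^2(B_2)}$.

Each $u_1\circ S_i$ is harmonic in $B_3$, because $A_1=I$ on the cell. Lemma 3.3 and interior estimates therefore give $|\nabla^2(u_1\circ S_i)|\le C\varepsilon^2$ on $B_1$. Using the equations for $u$ and $u_1$, then (8) and Lemma 3.4(iii), we get
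$$\begin{aligned}\tfrac14\|\nabla z\|_{L^2(B_2)}^2&\le-\int\langle(A-A_1)\nabla u_1,\nabla z\rangle\\&=-\sum_{i\in J}\rho_i^{d-2}\int\langle(A-I)\nabla(u_1\circ S_i),\nabla(z\circ S_i)\rangle\le C\varepsilon^3K^{1/2}D.\end{aligned}$$
Hence $D\le C\varepsilon^3K^{1/2}\Omega=o(1)\gamma$. Finally, $N(\mathcal Tz)\le CD$ by (9). $\Box$

## 4 The sharp condition for $L^r$-uniqueness

We now derive an inequality that holds for all smooth functions but fails for an element of the domain of the generator. Fix $c_0>0$, depending only on $d$, with $c_0N(H)\le\frac1{32}$. Put
$$Z(u):=|\Lambda u|-c_0N(u).$$
By (9), $Z$ is Lipschitz continuous on $L^1(B_3)$. Also $Z(H)\ge\frac1{32}$.

**Proposition 4.1.** Let $1\le r\le d/2$ and $1\le p<2r$. Then $\theta$, $K$ and $J$ can be chosen so that $A$ satisfies the conclusion of Lemma 3.4(ii) and the following hold.

(i) There is a constant $C_*$ such that $Z(\phi)\le C_*\|L\phi\|_{L^r(B_3)}$ for all $\phi\in C^2(\overline B_3)$.

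(ii) There is a function $u$, belonging to $D(L_s)$ for all $1\le s<\infty$, with $L_su=0$ on $B_3$ and $Z(u)>0$.

**Proof.** **Step 1: choice of the parameters.** Choose $\theta\in(0,\frac12)$ with $(1+\theta)p<2r(1-\theta)$. Put $\delta:=e^{-(1-\theta)K}$ and $C_1:=(32/\tau)^r$. Then $\rho_i\le\varepsilon\delta$. A single cell contributes at most $\delta^{d-2}\le\delta^{2(r-1)}$ to $\omega$, and $\omega(J_0)\to\infty$ as $K\to\infty$. Adding cells one at a time, we find $J\subset J_0$ with
$$C_1\delta^{2(r-1)}<\omega(J)\le(C_1+1)\delta^{2(r-1)}.$$
Since $\rho_i\ge e^{-(1+\theta)K}$,
$$\sum_{i\in J}\rho_i^{d-p}\le\omega(J)\,\delta^2e^{(1+\theta)pK}\le(C_1+1)\,e^{-K(2r(1-\theta)-(1+\theta)p)}.$$
This is less than $1$ for large $K$, so Lemma 3.4(ii) applies. Put $\lambda:=\gamma/32$. From $V\le\omega(J)\delta^2$ we get
$$V\le V^{1-1/r}\le\omega(J)^{1-1/r}\delta^{2(r-1)/r}<\omega(J)\,C_1^{-1/r}=\lambda.\tag{10}$$

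**Step 2: growth along solutions.** For $u\in\mathcal H$, Proposition 3.5 and (9) give
$$Z(\mathcal Tu)\ge\gamma|\Lambda u|\,Z(H)-o(1)\gamma N(u)\ge\gamma\big(\tfrac1{32}|\Lambda u|-o(1)N(u)\big).$$
So, for large $K$,
$$Z(\mathcal Tu)\ge\lambda Z(u)\qquad\text{for all }u\in\mathcal H.\tag{11}$$

**Step 3: proof of (ii).** Let $u_0$ solve $\operatorname{div}(A\nabla u_0)=0$ in $B_{7/2}$ with boundary values $H$. Test with $u_0-H$ and use that $H$ is harmonic. Lemma 3.4(iii) then gives $\|\nabla(u_0-H)\|_{L^2}\le C\varepsilon K^{1/2}$. By (9), $Z(u_0)\ge\frac1{32}-o(1)>0$ for large $K$.

Let $u:=\xi u_0$, where $\xi\in C_0^\infty(B_{7/2})$ equals $1$ on $B_3$. Then $u\in H^{1,2}(\mathbb R^d)$ is bounded and has compact support. Since $A=I$ outside $B_1$, the function $F:=\frac12\operatorname{div}(A\nabla u)$ lies in $C_0^\infty(\mathbb R^d)$ and vanishes on $B_3$. Hence $u=G_1(u-F)\in D(L_s)$ and $L_su=F$ for every $s$.

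**Step 4: proof of (i).** Fix $K$ as in Steps 1–3. From now on constants may depend on $A$.

Write $\phi\in C^2(\overline B_3)$ as $\phi=u+z$, with $u\in\mathcal H$ and $z\in H_0^{1,2}(B_3)$. Let $v\in H_0^{1,2}(B_3)$ solve $-\operatorname{div}(A\nabla v)=\operatorname{sign}z$. By the maximum principle, $|v|\le C$. Therefore
$$\|z\|_{L^1(B_3)}=\int\langle A\nabla z,\nabla v\rangle=-2\int v\,L\phi\le C\|L\phi\|_{L^1(B_3)}.$$
Both $Z$ and $Z\circ\mathcal T$ are Lipschitz continuous on $L^1(B_3)$. So (11) yields
$$\lambda Z(\phi)\le Z(\mathcal T\phi)+C\|L\phi\|_{L^1(B_3)}.\tag{12}$$

By (8), $L(\phi\circ S_w)=\rho_w^2(L\phi)\circ S_w$ on $B_3$. The sets $S_w(B_3)$ with $|w|=j$ are disjoint and have total volume $V^j|B_3|$. Hence
$$\|L\mathcal T^j\phi\|_{L^1(B_3)}\le\sum_{|w|=j}\int_{S_w(B_3)}|L\phi|\le CV^{j(1-1/r)}\|L\phi\|_{L^r(B_3)}.$$
Moreover $|\nabla^2\mathcal T^j\phi|\le V^j\|\nabla^2\phi\|_\infty$, so $|Z(\mathcal T^j\phi)|\le CV^j\|\nabla^2\phi\|_\infty$ by (9). Applying (12) to $\phi,\mathcal T\phi,\dots,\mathcal T^{j-1}\phi$ gives
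$$Z(\phi)\le C\Big(\frac V\lambda\Big)^j\|\nabla^2\phi\|_\infty+\frac C\lambda\sum_{l=0}^{j-1}\Big(\frac{V^{1-1/r}}\lambda\Big)^l\|L\phi\|_{L^r(B_3)}.$$
Let $j\to\infty$ and use (10). $\Box$

The following is our main theorem.

**Theorem 4.2.** Let $d\ge3$ and $p,r\in[1,\infty)$.

(i) If $p<\min(2r,d)$, there is $A\in\mathcal A_p$ for which $(L,C_0^\infty(\mathbb R^d))$ is not $L^r$-unique. This matrix equals $I$ outside $B_1$ and is smooth outside a compact set of Hausdorff dimension at most $d-p$.

(ii) If $p\ge\min(2r,d)$, then $(L,C_0^\infty(\mathbb R^d))$ is $L^r$-unique for every $A\in\mathcal A_p$.

**Proof.** (i) Apply Proposition 4.1 with $r_0:=\min(r,d/2)$ in place of $r$, and let $u$ be the function in its part (ii). Suppose that $C_0^\infty$ is a core for $L_r$. Choose $\phi_j\in C_0^\infty$ with $\phi_j\to u$ and $L\phi_j\to L_ru$ in $L^r$. Then $L\phi_j\to0$ in $L^{r_0}(B_3)$, and so
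$$0<Z(u)=\lim_jZ(\phi_j)\le C_*\lim_j\|L\phi_j\|_{L^{r_0}(B_3)}=0.$$
This is a contradiction.

(ii) First let $p\ge2r$. Let $f\in C_0^\infty(\mathbb R^d)$ and $u:=G_1f$. Then $\operatorname{div}(A\nabla u)=2(u-f)$, and $|u(x)|\le Ce^{-c|x|}$ by the Gaussian upper bound. Lemma 6.1 gives
$$|\nabla u(x)|\le C(1+\mathcal M(x))\,e^{-c|x|},$$
where $\mathcal M\in L^p$ is the maximal function of $|\nabla A|$. Thus $\nabla u\in L^q$ for all $q\in[1,p]$. This includes $q=r$. Since $p\ge2r$, it also includes the exponent $q$ with $\frac1p+\frac1q=\frac1r$.

Let $\xi_R=\xi(\cdot/R)$, where $\xi\in C_0^\infty(\mathbb R^d)$ equals $1$ near the origin, and let $u_R:=\xi_Ru$. As $R\to\infty$,
$$u_R-\tfrac12\operatorname{div}(A\nabla u_R)=\xi_Rf-\langle A\nabla\xi_R,\nabla u\rangle-uL\xi_R\longrightarrow f\quad\text{in }L^r.$$

We now use the commutator lemma [DL89, Lemma II.1]. It states that if $b\in H^{1,p}_{loc}$ is divergence free, $v\in L^q_{loc}$ and $\frac1p+\frac1q=\frac1r$, then
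$$\langle b,\nabla(\eta_t*v)\rangle-\eta_t*\operatorname{div}(bv)\to0\quad\text{in }L^r_{loc}\text{ as }t\to0,$$
where $\eta_t=t^{-d}\eta(\cdot/t)$. Apply it with $b=Ae_j$ and $v=\partial_ju_R$, and sum over $j$. Since $u_R$ has compact support, we obtain $L(\eta_t*u_R)\to\frac12\operatorname{div}(A\nabla u_R)$ in $L^r$. Hence $f$ lies in the closure of $(1-L)C_0^\infty$, and this range is dense.

It remains to consider $d\le p<2r$. Then $r>1$, and $A\in VMO$ by the Poincaré inequality. For such coefficients and large $\alpha$, the operator $\alpha-L$ is an isomorphism of $H^{2,r}(\mathbb R^d)$ onto $L^r(\mathbb R^d)$ [Kr07]. As $C_0^\infty$ is dense in $H^{2,r}$, the range $(\alpha-L)C_0^\infty$ is dense in $L^r$. $\Box$

**Corollary 4.3.** (i) $(L,C_0^\infty(\mathbb R^d))$ is essentially self-adjoint for every $A\in\mathcal A_p$ if and only if $p\ge\min(4,d)$.

(ii) For each $p\in[1,2)$ there is a single $A\in\mathcal A_p$ for which $L^r$-uniqueness fails for all $r\in[1,\infty)$.

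**Proof.** Part (i) is the case $r=2$ of Theorem 4.2. For (ii), use Proposition 4.1 with $r=1$ and repeat the proof of Theorem 4.2(i) with $r_0=1$. $\Box$

## 5 Uniqueness in law

We use the superposition principle [Fi08, Theorem 2.6], [Tr16, Theorem 2.5] in the following form. Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous family of probability measures such that
$$\int\phi\,d\mu_t-\int\phi\,d\mu_0=\int_0^t\int L\phi\,d\mu_s\,ds\qquad\text{for all }\phi\in C_0^\infty(\mathbb R^d),\ t\le1.\tag{13}$$
Then some solution of the martingale problem on $[0,1]$ has the marginals $\mu_t$.

**Theorem 5.1.** Let $d\ge3$.

(i) Let $p\ge2$ and $A\in\mathcal A_p$. Then a solution of (2) with bounded densities is determined by its initial distribution.

(ii) Let $1\le p<2$, and let $A\in\mathcal A_p$ be the matrix of Theorem 4.2(i) for $r=1$. Then (2) has two solutions with bounded densities, with the same initial density $v(x)=ce^{-|x|}$ and with different laws of $X_1$. Moreover, for every $x\in\mathbb R^d$, (2) has two different solutions starting from $x$.

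**Proof.** (i) Let $\mathbb Q$ be such a solution. For $\phi\in C_0^\infty$, $\alpha>0$ and $s\ge0$,
$$\phi(X_s)=\mathbb E^{\mathbb Q}\Big[\int_0^\infty e^{-\alpha t}(\alpha-L)\phi(X_{s+t})\,dt\,\Big|\,\mathcal F_s\Big].$$
Since the densities are bounded, both sides are continuous from the graph norm of $L_1$ into $L^1(\mathbb Q)$. By Theorem 4.2(ii), the identity extends to $\phi=G_\alpha f$ with $f\in C_0^\infty$. Inverting the Laplace transform gives $\mathbb E^{\mathbb Q}[f(X_{s+t})\mid\mathcal F_s]=T_tf(X_s)$. Together with the initial distribution, this determines $\mathbb Q$.

(ii) **Step 1: a bounded eigenfunction.** The range $(1-L)C_0^\infty$ is not dense in $L^1$. So there is a nonzero $h\in L^\infty$ with
$$\int h\,L\phi=\int h\,\phi\qquad\text{for all }\phi\in C_0^\infty(\mathbb R^d).\tag{14}$$
Outside $\overline B_1$ we have $\frac12\Delta h=h$. Compare $\pm h$ there with the supersolutions $Ce^{-|x|}+\delta(|x|^2+d)$ and let $\delta\to0$. This gives $|h|\le Cv$. Taking $\phi=\xi_R$ in (14) and letting $R\to\infty$ gives $\int h=0$.

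**Step 2: two solutions with bounded densities.** By the Gaussian lower bound, $T_tv\ge cv$ for $t\le1$. Also $|T_th|\le CT_tv$. Hence, for small $\delta>0$,
$$v_t:=T_tv+\delta\,(e^th-T_th),\qquad 0\le t\le1,$$
are uniformly bounded probability densities with $v_0=v$. They are continuous in $L^1$, and they satisfy (13) by (14). Moreover $v_1\ne T_1v$, because $\|T_1h\|_\infty\le\|h\|_\infty<e\|h\|_\infty$.

Take the solution on $[0,1]$ given by the superposition principle, and continue it after time $1$ with the laws $\mathbb P_y$. The resulting solution $\mathbb Q$ has bounded densities. So has $\int\mathbb P_y\,v(y)\,dy$, and the two laws of $X_1$ differ.

**Step 3: every starting point.** Disintegrate $\mathbb Q=\int\mathbb Q_y\,v(y)\,dy$. For almost every $y$, $\mathbb Q_y$ solves (2) from $y$. For $y$ in a set of positive measure, $X_1$ has different laws under $\mathbb Q_y$ and $\mathbb P_y$.

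Given $x$, follow $\mathbb P_x$ up to time $1$ and then continue with $\mathbb Q_{X_1}$. The law of $X_1$ under $\mathbb P_x$ is equivalent to Lebesgue measure. So this defines a solution from $x$, and its law of $(X_1,X_2)$ differs from that under $\mathbb P_x$. $\Box$

**Remark 5.2.** (i) The function $h$ in (14) is not in $H^{1,2}_{loc}$. Otherwise, testing with $\xi_R^2h$ would give $\int\xi_R^2h^2\le C\int|\nabla\xi_R|^2h^2\to0$. Thus the regularity result [LT24, Theorem 4.4] also fails without its Hölder assumption.

(ii) We do not claim that the second solution comes from a right process with sub-invariant measure $dx$. What fails in [LT24, Theorem 5.3] is the hypothesis of $L^1$-uniqueness. For $p\ge2$ we make no claim about solutions with unbounded densities.

## 6 Auxiliary results

The following bound is proved by Caffarelli's perturbation argument [Ca89]. The argument applies because affine functions are solutions.

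**Lemma 6.1.** Let $A\in\mathcal A_p$ with $p>1$, and let $\mathcal M$ be the Hardy–Littlewood maximal function of $|\nabla A|$. Suppose that $u\in H^{1,2}_{loc}\cap L^\infty$ solves $\operatorname{div}(A\nabla u)=F\in L^\infty$. Then, for almost every $x$,
$$|\nabla u(x)|\le C(1+\mathcal M(x))\big(\|u\|_{L^\infty(x+B_1)}+\|F\|_{L^\infty(x+B_1)}\big),$$
where $C$ depends only on $d$ and the ellipticity constant $\nu$.

**Proof.** Write $\operatorname{osc}(A,B)$ for the mean over a ball $B$ of $|A-A_B|$, where $A_B$ is the mean of $A$. There are $\vartheta,\delta\in(0,\frac12)$ and $C$, depending only on $d$ and $\nu$, with the following property. If $|u|\le1$ and $|F|\le\delta$ in $B_1$, and $\operatorname{osc}(A,B_1)\le\delta$, then
$$|u-\ell|\le\vartheta^{3/2}\text{ on }B_\vartheta\quad\text{for some affine }\ell\text{ with }|\nabla\ell|\le C.\tag{15}$$
Indeed, for constant $A$ and $F=0$, the Taylor polynomial gives the bound $C\vartheta^2$. Fix $\vartheta$ with $C\vartheta^2\le\frac12\vartheta^{3/2}$. By the De Giorgi–Nash and Caccioppoli estimates, any sequence of solutions with $\delta\to0$ has a subsequence converging locally uniformly to a solution with constant $A$ and $F=0$. This proves (15) for small $\delta$.

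Since $\operatorname{div}A=0$, the function $\vartheta^{-3/2}(u-\ell)(\vartheta\,\cdot)$ solves the equation with matrix $A(\vartheta\,\cdot)$ and right side $\vartheta^{1/2}F(\vartheta\,\cdot)$. So, if $\operatorname{osc}(A,B_s)\le\delta$ for all $s\le1$, we may iterate (15). The slopes obtained at step $j$ change by at most $C\vartheta^{j/2}$. Hence $u$ is differentiable at $0$ and $|\nabla u(0)|\le C$.

By the Poincaré inequality, $\operatorname{osc}(A,x+B_s)\le C_d\,s\,\mathcal M(x)\le\delta$ for all $s\le s_0:=\delta/(1+C_d\mathcal M(x))$. Apply the previous paragraph to $u(x+s_0\,\cdot)$, divided by $\|u\|_{L^\infty(x+B_1)}+\delta^{-1}\|F\|_{L^\infty(x+B_1)}$. The pointwise and weak gradients agree almost everywhere, so the assertion follows. $\Box$
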